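\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfK}{\mathbf K}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfT}{\mathsf T}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\RM}{\mathsf{RotaMap}}
\newcommand{\BRM}{\mathsf{BiRoMap}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
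\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Face boundaries of arc-transitive maps]{The Face Boundaries of Vertex-Rotary Maps and of Arc-Transitive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Praeger and Song showed that a vertex-rotary map is either rotary or bi-rotary, and asserted that each of its faces winds some number of times around a simple cycle. We refine their dichotomy to a trichotomy, in which the third case is an explicit family of maps with metacyclic groups. This family contains infinitely many counterexamples to the assertion, and there are no others. We determine exactly which combinations of valency, edge-multiplicity and face boundary occur in vertex-rotary maps. We then extend the description of faces to all five types of arc-transitive map, giving for each type a necessary and sufficient condition for a boundary to occur. This solves a problem of Chen, Li, Praeger and Song: of their six families of candidate graphs, three always occur, two never occur, and the sixth occurs under a precise arithmetic condition. In contrast, every symmetrical Euler cycle bounds a face of a finite edge-transitive map.

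\medskip\noindent
{\it Keywords:} arc-transitive maps, rotary maps, bi-rotary maps, circular embeddings, symmetrical Euler cycles.

\medskip\noindent
{\it Math. Subj. Class.:} 20B25, 05C10, 05C25
\end{abstract}

\maketitle

\section{Introduction}

A \emph{graph} in this paper is connected and locally finite, has at least one edge, and may have multiple edges but no loops. The \emph{valency} of a vertex is its number of neighbours. A graph has \emph{edge-multiplicity} $\lambda$ if any two adjacent vertices are joined by exactly $\lambda$ edges, and $\Sigma^{(\lambda)}$ is the graph obtained from $\Sigma$ by taking $\lambda$ copies of each edge.

A \emph{map} $\calM=(V,E,F)$ is a $2$-cell embedding of a graph in a surface without boundary, such that each face is bounded by a finite closed walk. The map may be infinite. Its \emph{flags} are the triangles of its barycentric subdivision, and $\Aut\,\calM$ acts semiregularly on them. For $G\leq\Aut\,\calM$, the map is \emph{$G$-arc-transitive} if $G$ is transitive on incident vertex--edge pairs. It is \emph{$G$-vertex-rotary} if in addition each vertex stabiliser $G_\alpha$ consists of rotations about $\alpha$. It is \emph{circular} if every face is bounded by a simple cycle.

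\subsection{Boundary cycles}

Let $(\alpha_0,\dots,\alpha_{m-1})$ be the sequence of vertices met in one circuit of a face. The \emph{shape} of the face is this sequence, up to rotation, reversal and renaming of the vertices. If one edge of an edge-transitive map has the same face on both sides, then so does every edge, and $|F|=1$. So when $|F|\geq2$ the edges around a face are pairwise distinct. They then form its \emph{boundary cycle} $C$, and the shape determines both $C$ and the edge-induced subgraph $[C]$ up to isomorphism.

\begin{definition}\label{d:shapes}
Let $\mu$ be a positive integer.
\begin{enumerate}
\item[(a)] For $n\geq2$, the \emph{regular} shape $\sfR(n,\mu)$ has length $n\mu$, and $\alpha_j=j\in\ZZ_n$.
\item[(b)] For $p,q\geq1$, the shape $\sfB(p,q,\mu)$ has length $2\mu\,\mathrm{lcm}(p,q)$, with $\alpha_{2i}=i\in\ZZ_p$ and $\alpha_{2i+1}=i\in\ZZ_q$. The sets $\ZZ_p$ and $\ZZ_q$ are taken to be disjoint.
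\item[(c)] For $n\geq 3$ and $u\in\ZZ_n\setminus\{0,1\}$, the shape $\sfT(n,u,\mu)$ has length $2n\mu$, with $\alpha_{2i}=i$ and $\alpha_{2i+1}=i+u$, both in $\ZZ_n$.
\end{enumerate}
\end{definition}

Note that $\sfB(p,p,\mu)=\sfR(2p,\mu)$. Also $\sfT(n,u,\mu)$ is regular if and only if $2u=1$, in which case it equals $\sfR(n,2\mu)$.

\subsection{Vertex-rotary maps}

The group of a $G$-vertex-rotary map is generated by a \emph{rotary pair} $(a,z)$, where $a$ is a one-step rotation about a vertex and $z$ is the involution reversing an incident edge. The main theorem of Li, Praeger and Song \cite[Theorem 1.9]{LPS} states that, when $|V|,|F|\geq3$, the map is either the rotary map $\RM(G,a,z)$ or the bi-rotary map $\BRM(G,a,z)$. These maps are recalled in Construction~\ref{c:types}. It is then asserted in \cite[Corollary 1.10]{LPS} that all faces have regular shape, and that the map is circular if and only if $G$ is faithful on $V\cup F$. Both assertions fail for maps in the following family.

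\begin{construction}\label{c:exc}
Let $n\geq3$ be odd, let $h\geq1$, and let $r\in\ZZ_n$ satisfy $r^h=-1$. Put
\[
G=\la a,c\mid a^{2h}=c^n=1,\ c^a=c^r\ra\cong\ZZ_n{:}\ZZ_{2h},\qquad z=a^hc,
\]
and $\calE(n,r,h)=\BRM(G,a,z)$. A prime dividing both $n$ and $1-r$ would divide $2$, so $1-r$ is a unit of $\ZZ_n$. We call the maps $\calE(n,r,h)$, and the corresponding shapes $\sfT(n,(1-r)^{-1},1)$, \emph{exceptional}.
\end{construction}

Our first result, proved in Section~\ref{s:vr}, shows that there are no other exceptions. It makes no assumption on $|V|$ or $|F|$.

\begin{theorem}\label{t:vr}
Let $\calM$ be a $G$-vertex-rotary map with rotary pair $(a,z)$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\calM=\RM(G,a,z)$, and each face has shape $\sfR(n,\mu)$, where $\mu=|\la a\ra\cap\la az\ra|$ and $n\mu=|az|$.
\item[(b)] $\calM=\BRM(G,a,z)$, and each face has shape $\sfR(n,\mu)$ with $n$ even, where $\mu=|\la a\ra\cap\la z^az\ra|$ and $n\mu=2|z^az|$.
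\item[(c)] $G,a,z$ are as in Construction~$\ref{c:exc}$, and $\calM=\calE(n,r,h)$. There are $n$ vertices and $h$ faces, and each face has shape $\sfT(n,(1-r)^{-1},1)$, so it visits every vertex of $\calM$ exactly twice.
\end{enumerate}
The kernel of $G$ on $V\cup F$ has order $\mu$ in cases {\rm(a)} and {\rm(b)}, and is trivial in case {\rm(c)}.
\end{theorem}

\begin{corollary}\label{cor:circ}
A $G$-vertex-rotary map with $|V|\geq3$ is circular if and only if $G$ is faithful on $V\cup F$ and the map is not exceptional. Its faces have regular shape if and only if it is not a map $\calE(n,r,h)$ with $r\neq-1$.
\end{corollary}

For example, $\calE(7,3,3)$ is an embedding of $\bfK_7$ with three faces, whose group is faithful on vertices. One of its faces is
\[
(0,1,5,6,3,4,1,2,6,0,4,5,2,3).
\]
See Remark~\ref{r:exc} for the point at which the argument in \cite{LPS} fails.

Chen, Li, Praeger and Song ask, after \cite[Problem 1.3]{CLPS}, which pairs $(n,\mu)$ are possible for vertex-rotary maps. In Section~\ref{s:covers} we answer this with the valency and the edge-multiplicity prescribed as well. If the valency is $1$ then there are only two vertices, so we leave this case aside.

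\begin{theorem}\label{t:param}
Let $k,n\geq2$ and $\lambda,\mu\geq1$. There is a map as in Theorem~$\ref{t:vr}${\rm(a)} with valency $k$, edge-multiplicity $\lambda$ and face shape $\sfR(n,\mu)$ if and only if $n\geq3$, $\mu$ divides $\lambda$, and one of the following holds, where $\delta=2n+2k-nk$.
\begin{enumerate}
\item[(i)] $\delta\leq0$.
\item[(ii)] $\delta>0$, and there are integers $\varepsilon,\varphi$, with $\varepsilon=1$ if $n$ is odd, such that $\gcd(\varphi,\lambda)=\lambda/\mu$ and
\begin{equation}\label{e:cong}
\varepsilon^2\equiv1,\qquad \varepsilon\varphi\equiv\varphi,\qquad
\frac{2n(1+\varepsilon)}{\delta}+\frac{4k}{\delta}\,\varphi\equiv0\pmod\lambda .
\end{equation}
\end{enumerate}
There is a map as in Theorem~$\ref{t:vr}${\rm(b)} with these parameters if and only if the same conditions hold and $n$ is even. In all cases the map can be chosen finite, orientable and flag-regular.
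\end{theorem}

The maps in case (ii) are cyclic branched covers of spherical or projective planar maps, and much is known about them. See \cite{JSu,HNW} for covers of the Platonic maps, and \cite{HNSW,DGL} for the case $k=2$. Rotary embeddings of complete multigraphs are classified in \cite{GPS}. We include case (ii) in order to have the whole range of parameters under one proof.

\subsection{Arc-transitive maps}

Of the fourteen types of edge-transitive action on a map \cite{GW,STW}, five are arc-transitive. We call them \emph{flag-regular}, \emph{rotary}, \emph{bi-rotary}, \emph{reversing} and \emph{bi-reversing}, see Construction~\ref{c:types}. The type refers to a given group $G\leq\Aut\,\calM$, which need not be the full automorphism group. Our main result determines the faces for all five types.

\begin{theorem}\label{t:main}
A shape is the shape of a face of a $G$-arc-transitive map of a given type, for some $G$, if and only if it is listed for that type in Table~$\ref{tab:shapes}$. Each listed shape occurs in a finite map of that type with at least two faces.
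\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ll}
Type & Shapes\\ \hline
flag-regular & all $\sfR(n,\mu)$\\
rotary & all $\sfR(n,\mu)$\\
reversing & all $\sfR(n,\mu)$\\
bi-rotary & $\sfR(n,\mu)$ with $n$ even, and the exceptional shapes\\
bi-reversing & $\sfR(n,\mu)$ with $n\mu$ even, and all $\sfB(p,q,\mu)$\\ \hline
\end{tabular}
\medskip
\caption{The faces of arc-transitive maps}\label{tab:shapes}
\end{table}

The closest earlier work is \cite{CLPS}. There a cycle $C$ is called a \emph{symmetrical Euler cycle} of $[C]$ if shifting its edges two steps extends to an automorphism of $[C]$, and boundary cycles of arc-transitive maps are shown to have this property. By \cite[Theorem 1.2]{CLPS}, such a graph $[C]$ with at least three vertices lies in one of six families:
\begin{gather*}
\bfC_n^{(\mu)},\qquad \bfK_{s,t}^{(2\mu)},\qquad \bfC_{2d}[s\bfK_1,t\bfK_1]^{(\mu)},\\
(\bfC_{2n}+n\bfK_2^{(2)})^{(\mu)},\qquad (2\bfC_n+n\bfK_2^{(2)})^{(\mu)},\qquad \Circ(n,S)^{(\mu)}\ \text{with}\ |S|=4 .
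\end{gather*}
Here $\bfC_{2d}[s\bfK_1,t\bfK_1]$ is a $2d$-cycle whose vertices are blown up alternately to independent sets of sizes $s$ and $t$, the sign $+$ denotes an edge-disjoint union, and $\Circ(n,S)$ is the Cayley graph of $\ZZ_n$ with connection set $S$. Problem 1.3 of \cite{CLPS} asks which of these graphs do arise from arc-transitive maps. Theorem~\ref{t:main} gives the complete answer.

\begin{corollary}\label{cor:problem}
A graph with at least three vertices is induced by a boundary cycle of an arc-transitive map if and only if it is isomorphic to one of the following, where $\mu\geq1$:
\begin{enumerate}
\item[(a)] $\bfC_n^{(\mu)}$ with $n\geq3$;
\item[(b)] $\bfK_{s,t}^{(2\mu)}$ or $\bfC_{2d}[s\bfK_1,t\bfK_1]^{(\mu)}$, with $d\geq2$, $st>1$ and $\gcd(s,t)=1$;
\item[(c)] the simple graph $\Circ(n,\{\pm1,\pm r\})$, with $n$ odd, $r\neq-1$, and $-1$ a power of $r$ in $\ZZ_n$.
\end{enumerate}
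In particular, the fourth and fifth families above never occur, and the sixth never occurs with $\mu>1$.
\end{corollary}

All of these restrictions disappear if arc-transitivity is weakened to edge-transitivity.

\begin{theorem}\label{t:edge}
Every symmetrical Euler cycle is isomorphic to a boundary cycle of a finite edge-transitive map.
\end{theorem}

The last three results are proved in Section~\ref{s:families} by means of explicit families of maps. An edge-transitive map can also have faces which are not symmetrical, as one sees by subdividing each edge of $\calE(7,3,3)$. We do not classify such faces.

\section{Coset descriptions of arc-transitive maps}\label{s:types}

We use the standard description of a map by its flags. Let $r_0,r_1,r_2$ send a flag to the adjacent flag across the side opposite to its vertex, its edge midpoint and its face centre, respectively. Then $r_0,r_1,r_2$ and $r_0r_2$ are fixed-point-free involutions, and they generate a transitive group. The vertices, edges and faces are the orbits of $\la r_1,r_2\ra$, $\la r_0,r_2\ra$ and $\la r_0,r_1\ra$, and the automorphisms are the permutations commuting with each $r_i$. Conversely, such involutions define a map, provided that these orbits are finite and no edge is a loop.

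The following description of the five types is well known, see \cite{STW,LPS,LL}. We record it in a form which needs no assumption on $|V|$ or $|F|$.

\begin{construction}\label{c:types}
Let $G=\la H,z\ra$, where $H$ is a finite subgroup and $z\notin H$ is an involution. Suppose that $H=\la a\ra$, or that $H=\la x,y\ra$ for involutions $x,y$, possibly equal. For the four types in Table~\ref{tab:types} the flag set is $\{0,1\}\times G$, with $r_2(i,g)=(1-i,g)$ and with $r_0,r_1$ as shown. The first two lines define $\RM(G,a,z)$ and $\BRM(G,a,z)$.

For the \emph{flag-regular} type we require $H=\la x,y\ra$ and $|yz|=2$. The flag set is $G$, the involutions $r_0,r_1,r_2$ are the left multiplications by $z,x,y$, and we put $\rho=xz$.

In every case we require $\rho$ to have finite order (for both choices of $\rho$ in the reversing case), and $G$ acts by right multiplication.
\end{construction}

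\begin{table}[ht]
\centering
\begin{tabular}{llll}
Type & $r_0(i,g)$ & $r_1$ & $\rho$\\ \hline
rotary & $(1-i,zg)$ & $(1,g)\leftrightarrow(0,ag)$ & $az$\\
bi-rotary & $(i,zg)$ & $(1,g)\leftrightarrow(0,ag)$ & $z^az$\\
reversing & $(i,zg)$ & $(0,g)\leftrightarrow(0,xg),\ (1,g)\leftrightarrow(1,yg)$ & $xz$ or $yz$\\
bi-reversing & $(1-i,zg)$ & $(0,g)\leftrightarrow(0,xg),\ (1,g)\leftrightarrow(1,yg)$ & $xy^z$\\ \hline
\end{tabular}
\medskip
\caption{The four arc-regular types}\label{tab:types}
\end{table}

\begin{lemma}\label{l:types}
Construction~$\ref{c:types}$ yields a $G$-arc-transitive map with vertex set $[G:H]$, and every $G$-arc-transitive map arises in this way. Each face is the image under an element of $G$ of a face with the following vertex sequence:
\begin{enumerate}
\item[(a)] $\alpha_j=H\rho^j$, of length $|\rho|$, for the flag-regular, rotary and reversing types;
\item[(b)] $\alpha_{2i}=H\rho^i$ and $\alpha_{2i+1}=Hz\rho^i$, of length $2|\rho|$, for the bi-rotary and bi-reversing types.
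\end{enumerate}
The stabiliser of this face is $\la\rho\ra$ for the rotary type, and $\la z,\rho\ra$ for the bi-rotary type.
\end{lemma}

\begin{proof}
The conditions on the $r_i$ are immediate from the definitions. The vertex of the flag $(i,g)$, or $g$, is $Hg$, and its edge joins $Hg$ to $Hzg\neq Hg$. The arcs are the orbits of $r_2$, and $G$ is transitive on them.

Conversely, let $\calM$ be $G$-arc-transitive and let $\Phi$ be a flag. If $G$ is transitive on flags, label $\Phi^g$ by $g$. Since the $r_i$ commute with $G$, they are left multiplications, and we have the flag-regular type. Otherwise $G$ has two regular orbits, and we label $\Phi^g$ by $(0,g)$ and $(r_2\Phi)^g$ by $(1,g)$. Each of $r_0,r_1$ preserves or interchanges the two orbits, and is determined by its values at $(0,1)$ and $(1,1)$. As they are involutions and $r_0$ commutes with $r_2$, the four possibilities are those in Table~\ref{tab:types}. Connectedness gives $G=\la H,z\ra$, and the absence of loops gives $z\notin H$.

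A face is traced by applying $r_0$ and $r_1$ alternately. For the rotary, bi-rotary and bi-reversing types this gives, respectively,
\begin{align*}
&(0,g)\to(1,zg)\to(0,azg),\\
&(1,g)\to(1,zg)\to(0,azg)\to(0,zazg)\to(1,z^azg),\\
&(0,g)\to(1,zg)\to(1,yzg)\to(0,y^zg)\to(0,xy^zg).
\end{align*}
For the other two types, two steps multiply $g$ on the left by $\rho$. Starting from $g=1$ we obtain the stated sequences and stabilisers, and we see that the faces are finite exactly when $|\rho|$ is finite. The faces so obtained meet every $G$-orbit on flags.
\end{proof}

\begin{lemma}\label{l:index2}
Let $\calM$ be flag-regular with group $G=\la x,y,z\ra$, and let $\theta:G\to\{\pm1\}$ be a homomorphism with $\theta(y)=-1$. Then $\ker\theta$ is arc-transitive. Its type is rotary, bi-rotary or bi-reversing if $(\theta(x),\theta(z))$ is $(-1,-1)$, $(-1,1)$ or $(1,-1)$, respectively.
\end{lemma}

\begin{proof}
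The orbits of $\ker\theta$ on flags are the two fibres of $\theta$. They are interchanged by $r_2$. They are interchanged by $r_1$ exactly when $\theta(x)=-1$, and by $r_0$ exactly when $\theta(z)=-1$.
\end{proof}

\begin{lemma}\label{l:nec}
For each type other than the bi-rotary type, every face has a shape listed in Table~$\ref{tab:shapes}$.
\end{lemma}

\begin{proof}
The sequence in Lemma~\ref{l:types}(a) has shape $\sfR(n,\mu)$, with $\mu=|H\cap\la\rho\ra|$ and $n\mu=|\rho|$. So consider the bi-reversing type. If $H$ and $Hz$ lie in different $\la\rho\ra$-orbits, of lengths $p$ and $q$, then the shape is $\sfB(p,q,\mu)$ for some $\mu$. Otherwise $Hz=H\rho^u$ for some $u$, and the shape is $\sfT(n,u,\mu)$, where $n$ is the orbit length. Now $x\in H$ inverts $\rho$, and $z\rho^{-1}=yzx$. Hence
\[
H\rho^{u-1}=Hz\rho^{-1}=Hzx=H\rho^ux=H\rho^{-u}.
\]
Thus $2u=1$ in $\ZZ_n$, and the shape is $\sfR(n,2\mu)$.
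\end{proof}

\section{Vertex-rotary maps}\label{s:vr}

In this section $H=\la a\ra$. The key step is to show that if a vertex is fixed by a reflection of an incident bi-rotary face, then the whole group is metacyclic.

\begin{lemma}\label{l:key}
Let $G,a,z$ define a bi-rotary map, and let $\rho=z^az$. If $H$ meets the coset $z\la\rho\ra$, then $G,a,z$ are as in Construction~$\ref{c:exc}$.
\end{lemma}

\begin{proof}
The group $\la z,z^a\ra$ is dihedral of order $2|\rho|$, so each element of $z\la\rho\ra$ is an involution which inverts $\rho$. Let $t$ be such an element in $H$. Then $|a|=2h$ for some $h$, and $t=a^h$. Put $c=tz$, so that $c\in\la\rho\ra$. Since $a$ centralises $t$,
\[
c^a=tz^a=(tz)(zz^a)=c\rho^{-1}\in\la\rho\ra .
\]
So $c$ and $c^a$ are elements of the same order in the finite cyclic group $\la\rho\ra$. They therefore generate the same subgroup, and this subgroup contains $\rho$. Hence $\la c\ra=\la\rho\ra$, and for some $r$ we have $c^a=c^r$ and $\rho=c^{1-r}$.

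Let $n=|c|$. Both $r$ and $1-r$ are units modulo $n$, so $n$ is odd, and $n>1$ because $z\notin H$. Since $t=a^h$ inverts $c$, we have $r^h=-1$. An element of $H\cap\la c\ra$ has odd order and is both centralised and inverted by $t$, so it is trivial. Finally $z=a^hc$, and so $G=\la c\ra{:}\la a\ra$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:vr}$]
A generator $x$ in Construction~\ref{c:types} acts as a reflection at a vertex. So by Lemma~\ref{l:types} the map is rotary or bi-rotary. Let $W$ be the face stabiliser given there. The kernel of $G$ on $V\cup F$ is the core of $H\cap W$. Put $S=H\cap\la\rho\ra$ and $\mu=|S|$.

In the rotary case, $H\cap W=S$ is centralised by $a$ and $az$, and so is normal in $G$. The shape is $\sfR(|az|/\mu,\mu)$, as in (a).

In the bi-rotary case, $S$ is centralised by $a$ and inverted by $z$, so again it is normal. Suppose first that $H$ does not meet $z\la\rho\ra$. Then $H\cap W=S$, and the vertices $H$ and $Hz$ lie in different $\la\rho\ra$-orbits. Since $Hz\rho^i=H\rho^{-i}z$, both orbits have length $p=|\rho|/\mu$. The shape is $\sfB(p,p,\mu)=\sfR(2p,\mu)$, as in (b).

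Otherwise $G,a,z$ are as in Construction~\ref{c:exc}, by Lemma~\ref{l:key}. For any data in that construction, $z$ is an involution outside $H$, and $\rho=c^{1-r}$ has order $n$. Thus $|V|=n$, $W=\la c\ra{:}\la a^h\ra$ and $|F|=|G:W|=h$. Also $Hz=Hc=H\rho^u$ with $u=(1-r)^{-1}$, so the shape is $\sfT(n,u,1)$. The subgroup $H\cap W=\la a^h\ra$ has order $2$ and is not central, so its core is trivial. This is case (c).

The cases are mutually exclusive, because the type separates (a) from the other two, and the number of distinct vertices on a face is even in (b) and odd in (c).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:circ}$]
If the faces have shape $\sfR(2,\mu)$, then any two consecutive edges at a vertex are parallel, and so $|V|=2$. Hence $n\geq3$ in Theorem~\ref{t:vr}(a) and (b), and there the map is circular exactly when $\mu=1$. In case (c) the map is never circular, and the shape is regular exactly when $2(1-r)^{-1}=1$, that is, when $r=-1$.
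\end{proof}

\begin{remark}\label{r:exc}
(a) The description of the boundary cycle in \cite[Lemma 3.6(b)]{LPS} takes account of $\la a\ra\cap\la zz^a\ra$, but not of the possibility treated in Lemma~\ref{l:key}. The dichotomy \cite[Theorem 1.9]{LPS} itself is not affected.

(b) The map $\calE(n,r,h)$ has valency $k$ equal to the multiplicative order of $r$, and edge-multiplicity $2h/k$. Maps of this kind are familiar in other contexts. For $k=2h$ they are Petrie duals of regular balanced Cayley maps for cyclic groups \cite{CT}. For $n$ prime and $k=2h=n-1$ they are Petrie duals of the embeddings of $\bfK_n$ due to Biggs, see \cite{Jones}. The content of Theorem~\ref{t:vr}(c) is that they are exceptions, and the only ones.
\end{remark}

\section{A general construction of vertex-rotary maps}\label{s:covers}

We prove Theorem~\ref{t:param} using cyclic branched coverings, a method applied to the Platonic maps in \cite{JSu,HNW}. To pass to finite maps we use residual finiteness, as is usual for maps of given type \cite{JSi}.

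For $n\geq3$ and $k\geq2$, let $\calX$ be the simply connected regular tessellation by $n$-gons with $k$ at each vertex. It is flag-regular and circular, and its graph is simple, and bipartite if $n$ is even. It is the universal cover of every map with all faces of length $n$ and with $k$ edges at each vertex. If $\delta=2n+2k-nk\leq0$, its surface is the Euclidean or hyperbolic plane. If $\delta>0$, its surface is the sphere, and it has $4n/\delta$ vertices and $4k/\delta$ faces.

Orient $\calX$, and let $\calX^\circ$ be its surface with the vertices and face centres removed. The homology group $H_1(\calX^\circ)$ is generated by small positively oriented loops about the removed points. In the plane they form a basis. On the sphere the only relation is that their sum is zero. For a homomorphism $m$ defined on $H_1(\calX^\circ)$, we write $m(P)$ for its value on the loop about $P$.

\begin{proposition}\label{p:nec}
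The conditions of Theorem~$\ref{t:param}$ are necessary.
\end{proposition}

\begin{proof}
Let $\calM$ be as in Theorem~\ref{t:vr}(a) or (b), with $H$, $W$ and $S=H\cap W$ as in the proof of that theorem. The subgroup $N=H\cap H^z$ is normalised by $a$ and $z$, so it is normal in $G$. Since $H$ is regular on the edges at its vertex, $|H:N|=k$ and $|N|=\lambda$. As $S$ is normal, $S\leq N$. Hence $\mu$ divides $\lambda$, and $N\cap W=S$.

The quotient $\calM/N$ is the map of the same type defined by $(G/N,aN,zN)$. Its graph is simple of valency $k\geq2$, and its faces have length $n$, so $n\geq3$. The projection $\calM\to\calM/N$ is a regular branched covering with group $N$. The stabiliser in $N$ of a vertex is $N$, that of a face centre is the rotation group $S$, and that of any other point is trivial.

Now assume that $\delta>0$. Pull this covering back to the universal cover $\calX$ of $\calM/N$, and let $m:H_1(\calX^\circ)\to N$ be its monodromy. Then $m(P)$ has order $\lambda$ at each vertex and order $\mu$ at each face centre. If $g\in G$, and $\gamma\in\Aut\,\calX$ is a lift of the automorphism of $\calM/N$ induced by $g$, then
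\begin{equation}\label{e:equiv}
m(P^\gamma)=(m(P)^g)^{\pm1}\quad\text{for all $P$},
\end{equation}
with the sign $+$ exactly when $\gamma$ preserves orientation. Fix an arc of $\calX$ over the arc $(H,\la z\ra)$, and identify $N$ with $\ZZ_\lambda$ so that $m$ takes the value $1$ at its initial vertex.

Every vertex stabiliser in $G$ centralises $N$. So by \eqref{e:equiv}, $m$ is invariant under the one-step rotation about each vertex of $\calX$. In particular it takes a single value $\varphi$ on all face centres, and $\gcd(\varphi,\lambda)=\lambda/\mu$. The element $z$ has a lift which reverses the chosen arc. By \eqref{e:equiv} this lift multiplies $m$ by some $\varepsilon\in\ZZ_\lambda$, and $\varepsilon^2=1$ since $z^2=1$. Applying it to a face centre gives $\varepsilon\varphi=\varphi$.

This lift and the vertex rotations generate an arc-transitive group on $\calX$, each element of which multiplies $m$ by $1$ or $\varepsilon$. Hence the two ends of every edge carry the values $1$ and $\varepsilon$. If $n$ is odd, going around a face gives $\varepsilon=1$. If $n$ is even, the two halves of the bipartition carry the values $1$ and $\varepsilon$. The values of $m$ sum to zero, and this is the last congruence in \eqref{e:cong}.
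\end{proof}

\begin{construction}\label{c:cover}
Assume the conditions of Theorem~\ref{t:param}, and in case (i) put $\varepsilon=1$ and $\varphi=\lambda/\mu$. If $n$ is even, colour the vertices of $\calX$ properly in black and white. If $n$ is odd, colour them all black. Define $m:H_1(\calX^\circ)\to\ZZ_\lambda$ to be $1$ at black vertices, $\varepsilon$ at white vertices, and $\varphi$ at face centres. On the sphere this is well defined by \eqref{e:cong}. Let $\calY$ be the lift of $\calX$ to the connected branched $\ZZ_\lambda$-covering with monodromy $m$.
\end{construction}

\begin{proposition}\label{p:suff}
The map $\calY$ is orientable and flag-regular, with valency $k$, edge-multiplicity $\lambda$ and face shape $\sfR(n,\mu)$, and it is bipartite if $n$ is even. It has a finite quotient with all of these properties.
\end{proposition}

\begin{proof}
Since $1$ and $\varepsilon$ generate $\ZZ_\lambda$ individually, each vertex of $\calX$ has a single preimage. Each edge has $\lambda$ preimages. As $\varphi$ has order $\mu$, each face of $\calY$ winds $\mu$ times around a face of $\calX$. Since $\varepsilon^2=1$ and $\varepsilon\varphi=\varphi$, every automorphism of $\calX$ multiplies $m$ by $\pm1$ or $\pm\varepsilon$. It therefore preserves $\ker m$ and lifts to $\calY$. So $A=\Aut\,\calY$ is flag-transitive, and is an extension of $\ZZ_\lambda$ by $\Aut\,\calX$. This proves the first assertion. If $\delta>0$ then $\calY$ is finite, so assume that $\delta\leq0$.

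We claim that $A$ is residually finite. The orientation-preserving subgroup of $\Aut\,\calX$ has a torsion-free subgroup $\Pi$ of finite index, and $\Pi$ is the fundamental group of a closed orientable surface of positive genus. Since $\varepsilon=1$, the group $\Pi$ preserves $m$, so its preimage in $A$ is a central extension, with a class in $H^2(\Pi,\ZZ_\lambda)\cong\ZZ_\lambda$. As $\Pi$ maps onto $\ZZ$, it has a subgroup $\Pi_0$ of index $\lambda$. Restriction to $H^2(\Pi_0,\ZZ_\lambda)\cong\ZZ_\lambda$ is multiplication by the degree $\lambda$ of the corresponding covering of surfaces, and so is zero. Thus the extension splits over $\Pi_0$, and $A$ has a subgroup of finite index isomorphic to $\Pi_0$. Surface groups are residually finite, and the claim follows.

Only finitely many elements of $A$ move a given vertex a distance at most $n$. Choose a normal subgroup $K$ of finite index in $A$ which contains none of them except the identity, and which preserves the orientation and the colouring. By normality, each non-identity element of $K$ moves every vertex a distance greater than $n$. Hence $K$ acts freely on the surface, and identifies no two vertices at distance at most $n$. So $\calY/K$ is a finite map with the required properties.
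\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:param}$]
Necessity is Proposition~\ref{p:nec}. For sufficiency take the finite map of Proposition~\ref{p:suff}. Its orientation character sends $x,y,z$ to $-1$, so the kernel is of rotary type by Lemma~\ref{l:index2}. If $n$ is even, the action on the bipartition gives a character sending $x,y,z$ to $1,1,-1$. The kernel of the product of the two characters is of bi-rotary type. As $n$ is even, we are then in case (b) of Theorem~\ref{t:vr}.
\end{proof}

\section{Explicit families of arc-transitive and edge-transitive maps}\label{s:families}

\subsection{Permutation modules for dihedral groups}

The two families in this subsection use variants of the hypercube groups of \cite[Section 6]{LPS}. Permutation modules are over $\FF_2$ and are written multiplicatively.

\begin{construction}\label{c:R}
Let $n\geq2$ and $\mu\geq1$. Let $D=\la x,z\ra$ be dihedral of order $2n\mu$, where $x,z$ are involutions and $\rho=xz$ has order $n\mu$. Let $U$ be the permutation module on the cosets of $\la x,\rho^n\ra$ in $D$, and let $v$ be the basis element corresponding to the trivial coset. In $U{:}D$ put $y=z^v$ and $G=\la x,y,z\ra$.
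\end{construction}

\begin{lemma}\label{l:R}
Each shape $\sfR(n,\mu)$ occurs in finite maps of flag-regular, rotary and reversing type, and also of bi-reversing type if $n\mu$ is even. These maps have at least two faces.
\end{lemma}

\begin{proof}
Since $x$ centralises $v$, we have $H=\la x,y\ra=D^v$. Hence $H\cap D=C_D(v)=\la x,\rho^n\ra$, which does not contain $z$ as $n\geq2$. So $z\notin H$, and $yz=vv^z$ is an involution. Thus $x,y,z$ define both a flag-regular map and a reversing map. Each has a face $(H\rho^j)_j$, of shape $\sfR(n,\mu)$. The first has $|G:D|\geq2$ faces, and the second has two orbits on faces.

The projection $G\to D$ sends $y$ to $z$. The group $D$ has a character sending $x,z$ to $-1,-1$, and if $n\mu$ is even it has one sending them to $1,-1$. By Lemma~\ref{l:index2}, the kernels of the resulting characters of $G$ act on the flag-regular map with rotary and bi-reversing type, respectively.
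\end{proof}

\begin{construction}\label{c:B}
Let $p,q,\mu\geq1$ and $\ell=\mu\,\mathrm{lcm}(p,q)$. Let $H=\la x,y\ra$ be dihedral of order $2\ell$, where $x,y$ are involutions and $a=xy$ has order $\ell$. Let $U$ be the permutation module on the disjoint union of $[H:\la x,a^p\ra]$ and $[H:\la y,a^q\ra]$, and let $v,w$ be the basis elements corresponding to the two trivial cosets. In $U{:}H$ put $z=vw$ and $G=\la x,y,z\ra$.
\end{construction}

\begin{lemma}\label{l:B}
The bi-reversing map defined by Construction~$\ref{c:B}$ has at least two faces, and they have shape $\sfB(p,q,\mu)$.
\end{lemma}

\begin{proof}
Clearly $z$ is an involution outside $H$. Since $w$ centralises $y$ and $v$ centralises $x$, we have $\rho=xy^z=xy^v=a^v$, of order $\ell$. So the faces have length $2\ell$, and there are $|G|/2\ell=|G:H|\geq2$ of them. By Lemma~\ref{l:types}(b), one of them has vertices
\[
\alpha_{2i}=Hva^iv=Hv^{a^i}v,\qquad \alpha_{2i+1}=Hwa^iv=Hw^{a^i}v .
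\]
Distinct elements of $U$ lie in distinct cosets of $H$. The $\la a\ra$-orbits of $v$ and $w$ are disjoint and have lengths $p$ and $q$, so the shape is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:main}$]
By Lemma~\ref{l:nec} and Theorem~\ref{t:vr}, only the listed shapes occur. Lemmas~\ref{l:R} and~\ref{l:B} realise them for all types except the bi-rotary type.

For that type, an exceptional shape occurs in $\calE(n,r,h)$, and we may assume that $h\geq2$ by replacing $h$ with $3h$. For even $n\geq4$, the shape $\sfR(n,\mu)$ is given by Theorem~\ref{t:param} with $k=4$ and $\lambda=\mu$. That map has more than one face, since each vertex has four neighbours, and a face of regular shape joins it to only two. For $\sfR(2,\mu)$, take $G$ dihedral of order $4\mu$, with $|a|=2\mu$ and $a^z=a^{-1}$. Then $\rho=a^{-2}$, so $\BRM(G,a,z)$ has two vertices and two faces of length $2\mu$.
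\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:problem}$]
We find the graphs induced by the shapes in Table~\ref{tab:shapes}. For $n\geq 3$, the shape $\sfR(n,\mu)$ gives $\bfC_n^{(\mu)}$.

For $\sfB(p,q,\mu)$ with $p\neq q$, write $p=ds$ and $q=dt$, where $d=\gcd(p,q)$. By the Chinese Remainder Theorem, the edges $\alpha_{2i}\alpha_{2i+1}$ join each pair $(j,j')\in\ZZ_p\times\ZZ_q$ with $j\equiv j'\pmod d$ exactly $\mu$ times. The edges $\alpha_{2i+1}\alpha_{2i+2}$ do the same for the pairs with $j\equiv j'+1\pmod d$. This gives $\bfK_{s,t}^{(2\mu)}$ if $d=1$, and $\bfC_{2d}[s\bfK_1,t\bfK_1]^{(\mu)}$ if $d\geq2$.

In an exceptional shape the steps are alternately $u$ and $1-u=-ru$, where $u=(1-r)^{-1}$. If the shape is not regular then $r\neq-1$, and multiplication by $u^{-1}$ turns the graph into the one in (c).

All of these graphs have constant edge-multiplicity, unlike those of the fourth and fifth families. Only in (c) does every vertex have four neighbours, and there the graph is simple.
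\end{proof}

\subsection{Affine groups}

To prove Theorem~\ref{t:edge} we must realise all the shapes $\sfT(n,u,\mu)$. We use the following theorem of Schinzel \cite{Sch}. If $A,B$ are coprime non-zero integers of a number field and $A/B$ is not a root of unity, then for every sufficiently large $M$ there is a prime ideal which divides $A^M-B^M$ but divides no $A^j-B^j$ with $0<j<M$.

\begin{lemma}\label{l:field}
Let $n\geq3$ and $\mu\geq1$, and let $u$ be an integer with $u\not\equiv0,1$ and $2u\not\equiv1\pmod n$. Then there are a finite field $\FF$, a finite cyclic group $Z$, a homomorphism $\chi:Z\to\FF^\times$, and elements $\sigma,\tau\in Z$, such that
\begin{enumerate}
\item[(a)] $\sigma$ has order $n\mu$, and $s=\chi(\sigma)$ has order $n$;
\item[(b)] $\chi(\tau)=(1-s^{1-u})/(1-s^u)\neq1$;
\item[(c)] $\sigma^{1-2u}\tau^{-2}$ generates $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
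Let $\zeta$ be a primitive complex $n$th root of unity, and let $\beta=(1-\zeta^{1-u})/(1-\zeta^u)\neq0$. Since $1-u\not\equiv\pm u\pmod n$, we have $|\beta|\neq1$. Every ideal of a number field becomes principal in some finite extension, so $\beta$ is a quotient of coprime integers in a number field containing $\zeta$. By Schinzel's theorem, for each large $M$ there is a prime ideal modulo which $\beta$ is a unit of order exactly $M$. Different values of $M$ give different prime ideals. So we may choose $M>1$ to be an odd multiple of $\nu^2$, where $\nu$ is the odd part of $n\mu$, in such a way that the prime ideal does not divide $n$. Let $\FF$ be the residue field, and let $s,b$ be the images of $\zeta,\beta$. They have orders $n$ and $M$.

Let $Z$ be cyclic of order $\mu\,\mathrm{lcm}(n,M)$, and let $\chi$ map $Z$ onto $\la s,b\ra$. A generator of a quotient of a finite cyclic group always lifts to a generator. So we may choose a generator $\sigma$ of $\chi^{-1}(\la s\ra)$ with $\chi(\sigma)=s$, and a generator $\tau$ of the odd part of $Z$ with $\chi(\tau)=b$. Then (a) and (b) hold.

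The index $|Z:\la\sigma\ra|=\mathrm{lcm}(n,M)/n$ is odd and divisible by $\nu$. As it is odd, the $2$-part of $\sigma^{1-2u}\tau^{-2}$ generates the Sylow $2$-subgroup of $Z$. Let $p$ be an odd prime dividing $|Z|$. The $p$-part of $\tau^{-2}$ generates the Sylow $p$-subgroup. The $p$-part of $\sigma$ does not, since either it is trivial or $p$ divides $\nu$. Hence the $p$-part of $\sigma^{1-2u}\tau^{-2}$ is a generator, and (c) follows.
\end{proof}

\begin{construction}\label{c:T}
With the notation of Lemma~\ref{l:field}, let $\FF{:}Z$ act on $\FF$, where $\FF$ acts by translations and $Z$ acts by multiplications through $\chi$. The stabiliser of $0$ is $Z$. Let $\rho$ be the conjugate of $\sigma$ by the translation taking $0$ to $1$, so that $0^{\rho^i}=1-s^i$. Put
\[
g_1=\rho^{1-u}\tau^{-1},\qquad g_2=\tau\rho^u,\qquad G=\la g_1,g_2\ra .
\]
Take $\{0,1\}^2\times G$ as the set of flags. Let $r_0$ change the first coordinate, let $r_2$ change the second, and let
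\[
r_1:\quad (1,1,g)\leftrightarrow(0,0,g_1g),\qquad (1,0,g)\leftrightarrow(0,1,g_2g).
\]
\end{construction}

\begin{lemma}\label{l:T}
Construction~$\ref{c:T}$ defines a finite $G$-edge-transitive map with at least two faces, each of shape $\sfT(n,u,\mu)$.
\end{lemma}

\begin{proof}
The $r_i$ satisfy the conditions in Section~\ref{s:types}, and $G$ acts regularly on the edges by right multiplication. Applying $r_2,r_1,r_2,r_1$ in turn takes $(0,0,g)$ to $(0,0,g_1g_2^{-1}g)$. So the vertices are the cosets of $H=\la g_1g_2^{-1}\ra$. The flags $(0,i,g)$ lie at $Hg$, and the flags $(1,i,g)$ lie at $Hg_2g$.

By Lemma~\ref{l:field}(b),
\[
0^{g_1}=(1-s^{1-u})\chi(\tau)^{-1}=1-s^u=0^{g_2}.
\]
Thus $g_1g_2^{-1}$ lies in $Z$, and so equals its projection $\sigma^{1-2u}\tau^{-2}$ to $Z$. By Lemma~\ref{l:field}(c), $H=Z$. We may therefore identify the vertex $Hg$ with $0^g\in\FF$. There are no loops, since $0^{g_2}\neq0$.

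Tracing a face gives
\[
(0,0,g)\to(1,0,g)\to(0,1,g_2g)\to(1,1,g_2g)\to(0,0,g_1g_2g),
\]
and $g_1g_2=\rho$. Hence $G$ is transitive on faces, there are $|G:\la\rho\ra|$ of them, and they have length $2n\mu$. One of them has vertices $\alpha_{2i}=1-s^i$ and $\alpha_{2i+1}=1-s^{i+u}$. As $s$ has order $n$, the shape is $\sfT(n,u,\mu)$. Finally, $\rho$ fixes $1\in\FF$ and $\tau\in H$ does not, so $G\neq\la\rho\ra$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:edge}$]
Let $C$ be a symmetrical Euler cycle with vertex sequence $(\alpha_j)$, and let $\psi$ be an automorphism of $[C]$ which shifts its edges two steps. If $C$ has only two vertices, its shape is regular. Otherwise some two consecutive edges have only one vertex $\alpha_j$ in common. Then $\psi$ maps $\alpha_j$ to $\alpha_{j+2}$, and by moving along $C$ we see that this holds for all $j$.

If $C$ has odd length, a power of $\psi$ shifts it one step, and the shape is regular. If $C$ has even length, the vertices $\alpha_{2i}$ form a $\la\psi\ra$-orbit, and so do the vertices $\alpha_{2i+1}$. The shape is some $\sfB(p,q,\mu)$ if these orbits differ, and some $\sfT(n,u,\mu)$ if they coincide. The regular shapes are realised by Lemma~\ref{l:R}, the shapes $\sfB(p,q,\mu)$ by Lemma~\ref{l:B}, and the non-regular shapes $\sfT(n,u,\mu)$ by Lemma~\ref{l:T}. Each of these maps has at least two faces, so the relevant boundary is a cycle isomorphic to $C$.
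\end{proof}

\end{document}
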